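\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbP}{\mathbb P}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\dc}{\operatorname{dc}}

\begin{document}

\title[Universal models for all theories]{Universal models for all theories\\ in the successor of a regular cardinal}
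\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is consistent that CH holds, $2^{\aleph_1}=\aleph_3$, and every countable complete first order theory with infinite models has a universal model in $\aleph_2$. The same holds with any regular uncountable $\mu$ in place of $\aleph_1$, for all theories of cardinality $<\mu$. The forcing is $(<\mu)$-complete and preserves $\mu^+$ without being $\mu^+$-c.c. No large cardinals are used.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The exceptional case}

A model of a complete first order theory $T$ is \emph{universal in $\lambda$} if it has cardinality $\lambda$ and every model of $T$ of cardinality $\le\lambda$ embeds into it elementarily. All complete theories below have infinite models, unless we say otherwise. If $\lambda=2^{<\lambda}>|T|$, then $T$ has a universal model in $\lambda$. We ask how many theories can have one when $\lambda<2^{<\lambda}$.

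For $\lambda=\aleph_1<2^{\aleph_0}$ some can, for example linear orders \cite{Sh100}. But Kojman and Shelah \cite[1.6]{KS} found a countable theory which has a universal model in $\aleph_1$ only if CH holds. They also proved that for regular $\lambda<2^{<\lambda}$ there is no universal linear order, except possibly when
\[
\lambda=\mu^+\quad\text{and}\quad 2^{<\mu}\le\lambda<2^\mu .
\]
In this exceptional case, for $\mu=\mu^{<\mu}>\aleph_0$, a universal model is known to be consistent for graphs \cite{Sh175a} and for classes with strong amalgamation properties \cite{Mek}. For some further classes, small universal families are consistent \cite{Sh457,DS}. In the other direction, \cite{Sh1164} proves non-existence for a very simple theory from forms of club guessing. It mentions consistency results for $T_{\rm feq}$ and for triangle free graphs as hoped for. In \cite[0.7]{Sh1029} the case is listed as unresolved even for linear orders.

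We show that in the exceptional case all theories can have universal models at once.

\begin{theorem}\label{main}
Assume $\mu=\mu^{<\mu}>\aleph_0$, $2^\mu=\mu^+$, $2^{\mu^+}=\mu^{++}$, and that there is a neat simplified $(\mu^+,1)$-morass. Then there is a forcing notion $\bbP$ such that:
\begin{enumerate}
\item[(a)] $\bbP$ is $(<\mu)$-complete, is $\mu^{++}$-c.c., and preserves all cofinalities;
\item[(b)] in $\mathbf V^{\bbP}$ we have $\mu^{<\mu}=\mu$ and $2^\mu=\mu^{++}$;
\item[(c)] in $\mathbf V^{\bbP}$ every complete first order theory of cardinality $<\mu$ has a universal model in $\mu^+$.
\end{enumerate}
\end{theorem}

The assumptions hold in $\mathbf L$ for every regular uncountable $\mu$. So the example of \cite{KS} at $\aleph_1$ has no analogue at $\aleph_2$. For consequences on groups, Boolean algebras and Banach spaces see \ref{classes}.

\begin{discussion}
1) Neither restriction in \ref{main} can be dropped. For $\mu=\aleph_0$ and countable theories we have the example just quoted. As for $|T|=\mu$, the theory of $\mu$ independent unary predicates has $2^\mu$ types over the empty set.

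2) The usual tools at $\mu^+$ are the forcing axioms for $(<\mu)$-complete forcing with a strong $\mu^+$-c.c. They come from \cite{Sh80,Sh546}, and their limits are studied in \cite{Sh1036}. Such iterations do not suit our problem. What the argument of \cite{KS} lacks in the exceptional case is a club guessing sequence on $S^{\mu^+}_\mu$. There is one in $\mathbf L$, and it survives every $\mu^+$-c.c.\ forcing. So we keep the completeness and give up the chain condition.
\end{discussion}

\subsection{About the proof}

We add a tree on $\lambda=\mu^+$ in which each node has a complete type over its predecessors. Then we iterate, embedding each model of cardinality $\lambda$ elementarily along a branch. A tree of types can always be realized in one model, and this gives the universal models.

The difficulty is to preserve $\lambda$. We have to amalgamate a condition with an extension of its lower part. This calls for amalgamating three or more types, which a general theory does not allow. Three devices avoid this.
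\begin{enumerate}
\item[(A)] Each model is first expanded by a well ordering of type $\lambda$. A node of the branch outside the range of the embedding can then be identified with an ultrafilter limit of \emph{lower} elements of the range. So the model itself dictates the amalgam along its branch.
\item[(B)] An element $x$ is sent to an ordinal so high that the earlier iterands decide everything about $x$ below that ordinal. So we can amalgamate one ordinal at a time, going up.
\item[(C)] A morass keeps apart the branches that are active in a given amalgamation. So no node receives instructions from two models.
\end{enumerate}
The idea in (B) comes from the constructions of universal graphs \cite{Sh175a,Mek}. Our ``promises'' are side conditions in the style of \cite{AM,As}. Using a morass to organize side conditions goes back to \cite{Ko}, and \ref{reduce} is a strong genericity statement in the sense of \cite{Mi}.

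\subsection{Preliminaries}

\begin{hypothesis}
$\mu$ is as in \ref{main}, $\lambda=\mu^+$ and $\chi=\mu^{++}$.
\end{hypothesis}

\begin{notation}
1) \emph{Small} means of cardinality $<\mu$. In a forcing notion, $p\le q$ means that $q$ is stronger.

2) $S^\lambda_\mu$ is the set of $\nu<\lambda$ of cofinality $\mu$. A \emph{$\mu$-club} is an unbounded subset of $S^\lambda_\mu$ which contains its limit points in $S^\lambda_\mu$.

3) $O$ is the set of odd ordinals below $\lambda$. Limit ordinals and $0$ are even.
\end{notation}

We use the following properties of a neat simplified $(\lambda,1)$-morass. For these, and for the existence in $\mathbf L$, see Velleman \cite{Ve}.

\begin{fact}\label{morass}
There are ordinals $\theta_\alpha$ for $\alpha\le\lambda$, and sets $\cF_{\alpha,\gamma}$ of increasing maps from $\theta_\alpha$ to $\theta_\gamma$ for $\alpha<\gamma\le\lambda$, such that:
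\begin{enumerate}
\item[(a)] $\theta_\lambda=\chi$, and if $\alpha<\gamma<\lambda$ then $0<\theta_\alpha<\lambda$ and $|\cF_{\alpha,\gamma}|\le\mu$;
\item[(b)] $\cF_{\alpha,\delta}=\{f\circ h:f\in\cF_{\gamma,\delta},\,h\in\cF_{\alpha,\gamma}\}$ for $\alpha<\gamma<\delta$;
\item[(c)] if $\delta\le\lambda$ is a limit and $f_i\in\cF_{\alpha_i,\delta}$ for $i<2$, then there are $\gamma$ with $\alpha_0,\alpha_1<\gamma<\delta$, $f\in\cF_{\gamma,\delta}$ and $h_i\in\cF_{\alpha_i,\gamma}$ such that $f_i=f\circ h_i$;
\item[(d)] $\theta_\gamma=\bigcup\{\Rang(f):f\in\cF_{\alpha,\gamma}\}$;
\item[(e)] if $f,f'\in\cF_{\alpha,\gamma}$ and $f(i)=f'(i')$, then $i=i'$ and $f\rest i=f'\rest i$.
\end{enumerate}
\end{fact}

\begin{definition}
Let $\nu<\lambda$ and $\xi<\chi$.

1) Choose $f\in\cF_{\nu,\lambda}$ with $\xi\in\Rang(f)$. Let $F_\nu(\xi)=\Rang(f)\cap\xi$ and $\eta_\xi(\nu)=f^{-1}(\xi)$. By \ref{morass}(e) the choice of $f$ is immaterial.

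2) A \emph{$\nu$-set} is an initial segment, proper or not, of the range of a member of $\cF_{\nu,\lambda}$.

3) $K_\nu=\{\eta_\xi\rest(\nu+1):\xi<\chi\}$.
\end{definition}

\begin{observation}\label{hulls}
1) $F_\nu(\xi)$ and $F_\nu(\xi)\cup\{\xi\}$ are $\nu$-sets. If $B$ is a $\nu$-set, then $B\cap\xi=F_\nu(\xi)$ for $\xi\in B$, and $\xi\mapsto\eta_\xi(\nu)$ is one-to-one on $B$.

2) $\langle F_\nu(\xi):\nu<\lambda\rangle$ is increasing and continuous, with union $\xi$.

3) If $\nu'\le\nu$, $B'$ is a $\nu'$-set and $B$ is a $\nu$-set, then $B'\cap B$ is an initial segment of $B'$.

4) $|K_\nu|\le\mu$.

5) Let $M\prec(\cH(\Theta),\in)$ for a large regular $\Theta$. Assume that $\mu+1\subseteq M$, that $\xi$ and the morass belong to $M$, and that $\nu=M\cap\lambda<\lambda$. Then $M\cap\xi=F_\nu(\xi)$. Moreover $B\cap F_\nu(\xi)\in M$ whenever $B$ is a $\nu'$-set and $\nu'<\nu$.
\end{observation}

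\begin{proof}
Part (1) is immediate, (2) follows from \ref{morass}(b),(c),(d), and (3) follows from (1) and (2). For (4), by \ref{morass}(b),(d) the ordinal $\eta_\xi(\nu)<\theta_\nu$ determines $\eta_\xi\rest\nu$.

5) The first assertion follows from (2). Let $B$ be an initial segment of $\Rang(k'\circ h)$, where $h\in\cF_{\nu',\nu}$ and $k'\in\cF_{\nu,\lambda}$. Choose $k\in\cF_{\nu,\lambda}$ with $\xi\in\Rang(k)$. By \ref{morass}(e), $B\cap F_\nu(\xi)$ is an initial segment of $B'=\Rang(k\circ h)\cap\xi$.

By \ref{morass}(c),(d) there are $\nu''\in(\nu',\nu)$, $l\in\cF_{\nu'',\nu}$ and $h'\in\cF_{\nu',\nu''}$ with $h=l\circ h'$ and $\xi\in\Rang(k\circ l)$. The function $(k\circ l)\rest\eta_\xi(\nu'')$ is the increasing enumeration of $F_{\nu''}(\xi)$, so it belongs to $M$. Also $h'\in M$, by \ref{morass}(a). Hence $B'\in M$. As $|B'|\le\mu$ we have $B'\subseteq M$, so all initial segments of $B'$ belong to $M$.
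\end{proof}

\begin{definition}\label{types}
1) For an infinite cardinal $\kappa<\mu$, the vocabulary $\tau_\kappa$ consists of $<$ and of $\kappa$ relation symbols of each finite arity.

2) A \emph{type on} a set $X$ is a complete consistent set of $\tau_\kappa$-formulas, for some $\kappa$, which includes the axioms of linear order for $<$. The members of $X$ serve as its free variables. A type $t'$ \emph{extends} $t$ if it has the same vocabulary and $t=t'\rest X$.

3) A type $s$ on $A$ is \emph{closed} when the following holds. If $w,\bar x$ are from $A$ and $(\exists z<w)\varphi(z,\bar x)\in s$, then $(x'<w)\wedge\varphi(x',\bar x)\in s$ for some $x'\in A$.
\end{definition}

By compactness, two types which agree on their common variables have a common extension. Closedness is preserved by increasing unions and by restriction to initial segments. The type of an elementary submodel is closed.

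Fix a $\mu$-saturated elementary extension $\gB$ of $(\cH(\mu),\in)$ of cardinality $\mu$. There is one because $\mu^{<\mu}=\mu$.

\begin{definition}
1) A \emph{virtual element} of a set $A$ is a pair $(e,b)$ such that $e$ is a function from an ordinal $<\mu$ into $A$, and $\gB\models b\in\Dom(e)$. For $x\in A$ let $\check x=(\langle x\rangle,0)$.

2) Let $s$ be a type on $A$. Let $\sigma$ map each member $v$ of a set $c$ to a virtual element $(e_v,b_v)$ of $A$. Then $\sigma^*s$ is the set of formulas $\varphi(v_1,\dots,v_n)$, with distinct $v_1,\dots,v_n\in c$, such that
\[
\gB\models(b_{v_1},\dots,b_{v_n})\in X_\varphi,
\]
where $X_\varphi=\{(i_1,\dots,i_n):\varphi(e_{v_1}(i_1),\dots,e_{v_n}(i_n))\in s\}\in\cH(\mu)$.
\end{definition}

\begin{observation}\label{virtual}
1) $\sigma^*s$ is a type on $c$. Its restriction to $c'\subseteq c$ depends only on $\sigma\rest c'$ and on the restriction of $s$ to $\bigcup_{v\in c'}\Rang(e_v)$.

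2) On the variables that $\sigma$ maps to elements of the form $\check x$, the type $\sigma^*s$ is $s$ with its variables renamed.

3) If $\sigma(w)=\check x$ and $s$ says that all members of $\Rang(e_v)$ are below $x$, then $\sigma^*s$ says $v<w$.
\end{observation}

\begin{proof}
The sets containing $(b_{v_1},\dots,b_{v_n})$ in $\gB$ form an ultrafilter on the product of the domains. These ultrafilters are coherent under projections, and $\sigma^*s$ is the limit of $s$ along them.
\end{proof}

\section{The forcing}

\begin{definition}\label{template}
1) A \emph{template} consists of a small set $u\subseteq\lambda$ of \emph{nodes} and, for each $y\in u$:
\begin{enumerate}
\item[(a)] a \emph{bound} $\beta_y\le y$ and a \emph{label} $\ell_y\in K_y$;
\item[(b)] a set $D_y\subseteq u\cap\beta_y$ of \emph{ancestors};
\item[(c)] a type $t_y$ on $D_y\cup\{y\}$.
\end{enumerate}
For $v\in D_y$ we demand that $D_v=D_y\cap v$, that $\ell_v\subseteq\ell_y$, that $t_y$ extends $t_v$, and that $t_y$ says $v<y$.

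2) A template \emph{extends} another if it has all its nodes, with the same bounds and labels, and its $D_y$ and $t_y$ include and extend the old ones.

3) A set $c\subseteq u$ is a \emph{chain} if $v\in D_y$ whenever $v<y$ are in $c$. Then $\dc(c)=c\cup\bigcup_{y\in c}D_y$ is a chain too. If $c\neq\emptyset$, the types $t_y$ for $y\in c$ induce a type $t_c$ on $c$. Demands on $t_c$ are vacuous when $c=\emptyset$.
\end{definition}

\begin{observation}\label{addnode}
Suppose that all nodes of a template are below $y$, that $c$ is a chain, $c\subseteq\beta\le y$, and that $\ell\in K_y$ extends $\ell_v$ for all $v\in c$. Let $t$ be a type on $c\cup\{y\}$ which extends $t_c$ and says $v<y$ for all $v\in c$. Then we can add $y$ as a node with bound $\beta$ and label $\ell$, so that $D_y=\dc(c)$ and $t_y$ extends $t$.
\end{observation}

\begin{proof}
Let $t_y$ be a common extension of $t$ and $t_{\dc(c)}$. Each member of $\dc(c)$ is in $c$ or is an ancestor of a member of $c$, so the remaining demands hold.
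\end{proof}

We define forcing notions $\bbP_\zeta$ by induction on $\zeta\le\chi$. Once $\bbP_\xi$ is defined and $\xi<\chi$, we make the following choices.

\begin{definition}\label{choices}
1) $\dot L_\xi$ is a $\bbP_\xi$-name for a $\tau_{\kappa_\xi}$-model with universe $O$, in which $<$ is the order of the ordinals. Here $\kappa_\xi<\mu$. The bookkeeping is described in \S3.

2) A model $M\prec(\cH(\Theta),\in)$ is \emph{$\xi$-suitable} if $|M|=\mu$, $\mu+1\subseteq M$, ${}^{<\mu}M\subseteq M$, and $M$ contains the morass, $\gB$, $\xi$, $\bbP_\xi$, $\dot L_\xi$ and $\langle E_{\xi'}:\xi'<\xi\rangle$.

3) $E_\xi$ is a $\mu$-club, each member of which is $M\cap\lambda$ for some $\xi$-suitable $M$. There is one because $\mu^{<\mu}=\mu$.

4) For $\alpha<\lambda$ let $E^\alpha_\xi=\{\nu\in E_\xi:\nu=\sup(E^\gamma_\xi\cap\nu)\text{ for all }\gamma<\alpha\}$.
\end{definition}

Each $E_\xi^\alpha$ is a $\mu$-club whose members are $\ge\alpha$, and $\nu\in E^\nu_\xi$ for unboundedly many $\nu$. By elementarity and \ref{hulls}(5):
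\begin{enumerate}
\item[$(*)_1$] if $M$ is $\xi$-suitable, $\nu=M\cap\lambda$ and $\xi'\in F_\nu(\xi)$, then $\nu\in E^\nu_{\xi'}$.
\end{enumerate}

A condition $p\in\bbP_\zeta$ will consist of a template and of \emph{components} $(g_\xi^p,\sigma^p_\xi)$ for $\xi<\zeta$, which are pairs of functions. We regard the components at $\xi\ge\zeta$ as empty. We write $A^p_\xi=\Dom(g^p_\xi)\cap O$ and $c^p_\xi=\Dom(\sigma^p_\xi)$. The \emph{heights} of $p$ are its nodes and the values of its functions $g^p_\xi$. The \emph{support} of $p$ is the set of $\xi$ with a non-empty component. We use three restrictions:
\begin{enumerate}
\item[$\bullet$] $p\rest Z$ keeps the template and the components at $\xi\in Z$;
\item[$\bullet$] $p^{<\nu}$ keeps the nodes below $\nu$, the pairs $(\alpha,\nu')\in g^p_\xi$ with $\nu'<\nu$, and the functions $\sigma^p_\xi\rest\nu$;
\item[$\bullet$] $p[\xi,\nu]=p^{<\nu}\rest F_\nu(\xi)$.
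\end{enumerate}
We say that $\nu$ is \emph{promised to $B$} in $p$ if $g^p_\xi(\nu)=\nu$ for all $\xi\in B$.

\begin{definition}\label{forcing}
1) Such a $p$ belongs to $\bbP_\zeta$ when clauses (a)--(g) hold for each $\xi<\zeta$, and (h) holds. We write $g,\sigma,A,c$ for $g^p_\xi,\sigma^p_\xi,A^p_\xi,c^p_\xi$.
\begin{enumerate}
\item[(a)] $g$ is a strictly increasing partial function from $\lambda$ to $\lambda$, and $g(\alpha)\in E^\alpha_\xi$.
\item[(b)] $c$ is a chain, and $\ell_v\subseteq\eta_\xi$ for $v\in c$.
\item[(c)] If $x\in A$, then $x-1\in\Dom(g)$, $g(x)\in c$, $\beta_{g(x)}=g(x-1)$ and $\sigma(g(x))=\check x$.
\item[(d)] If $\alpha\in\Dom(g)$ is even and $c\not\subseteq g(\alpha)$, then $\alpha+1\in A$.
\item[(e)] For $v\in c$, $\sigma(v)$ is a virtual element of $\{x\in A:g(x)\le v\}$. If $c\ne\emptyset$, let $s=s^p_\xi$ be the type on $A$ obtained from $t_{g[A]}$ by renaming $g(x)$ as $x$. Then $s$ is closed and $t_c=\sigma^*s$.
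\item[(f)] Each $\nu\in\Rang(g)$ is promised to $F_\nu(\xi)$ in $p$.
\item[(g)] If $x\in A$, then $p[\xi,g(x)]$ forces in $\bbP_\xi$ that the type of $A\cap(x+1)$ in $\dot L_\xi$ is the restriction of $s$ to this set.
\item[(h)] The set of heights is small. Outside a small set of $\xi$'s, $\sigma^p_\xi$ is empty and $g^p_\xi$ is the identity on its domain. For each $\nu$, the set $\{\xi:g^p_\xi(\nu)=\nu\}$ is the union of a small family of $\nu$-sets.
\end{enumerate}

2) $p\le q$ when the template of $q$ extends that of $p$, and $g^p_\xi\subseteq g^q_\xi$ and $\sigma^p_\xi\subseteq\sigma^q_\xi$ for all $\xi$.

3) $p$ is \emph{full} if $c^p_\xi=\dc(c^p_\xi)$ for every $\xi$.

4) $\bbP=\bbP_\chi$.
\end{definition}

Clause (g) makes sense by \ref{basic}(1) for $\bbP_\xi$. On the odd ordinals, $g_\xi$ approximates the embedding of $\dot L_\xi$. For even $\alpha$, the value $g_\xi(\alpha)$ leaves room below it for the images of smaller ordinals. Note that $\alpha\le g_\xi(\alpha)$, and that $x<g_\xi(x)$ for odd $x$. Supports have cardinality $\le\mu$, so $\bbP=\bigcup_{\xi<\chi}\bbP_\xi$. We shall often use:
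\begin{enumerate}
\item[$(*)_2$] if $\alpha\in\Dom(g)$ is even and $g(\alpha)\le v\in c$, then $\alpha+1\in A$ and $g(\alpha+1)\le v$.
\end{enumerate}
[Why? By (d), $\alpha+1\in A$. If $v<g(\alpha+1)$, then $v$ is an ancestor of $g(\alpha+1)$, so $v<g(\alpha)$ by (c).]

\begin{claim}\label{basic}
Let $p\in\bbP_\zeta$.

1) $p^{<\nu}$ and $p\rest\xi$ are conditions, and so is $p^{<\nu}\rest Z$ for every $\nu$-set $Z$. In particular $p[\xi,\nu]\in\bbP_\xi$.

2) Extending the template of $p$, and changing nothing else, gives a condition.

3) The union of an increasing sequence in $\bbP_\zeta$ of length $<\mu$ is a condition.

4) Let $q\ge p\rest Z$ be a condition with support $\subseteq Z$. Assume either that $Z$ is an ordinal, or that $Z$ is a $\nu$-set and all heights of $p$ and $q$ are below $\nu$. Let $p\oplus q$ take its template and its components in $Z$ from $q$, and its other components from $p$. Then $p\oplus q$ is a condition above $p$ and $q$. Hence $\bbP_\xi$ is a complete suborder of $\bbP_\zeta$ for $\xi\le\zeta$.

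5) Let $\nu$ be above all heights of $p$, and let $B\subseteq\zeta$ be a $\nu$-set with $\nu\in E^\nu_\xi$ for all $\xi\in B$. Adding the pair $(\nu,\nu)$ to $g^p_\xi$ for all $\xi\in B$ gives a condition. By $(*)_1$ this applies to $B=F_\nu(\xi)$ when $\xi\le\zeta$ and $\nu=M\cap\lambda$ for a $\xi$-suitable $M$.

6) $|\bbP_\xi|\le\lambda$ for $\xi<\chi$, and $\bbP$ is $\chi$-c.c.
\end{claim}

\begin{proof}
1) Clause (d) survives by $(*)_2$, clause (f) by \ref{hulls}(1),(2), and clause (h) by \ref{hulls}(3). If $q$ is one of these restrictions and $x\in A^q_{\xi'}$, then $q[\xi',g_{\xi'}(x)]=p[\xi',g_{\xi'}(x)]$. So (g) survives. The other clauses are clear.

Now suppose that $r$ satisfies all clauses except possibly (g). We may check (g) by induction on $\xi$, so that $r[\xi,g_\xi(x)]\in\bbP_\xi$ by (1). Then:
\begin{enumerate}
\item[$(*)_3$] clause (g) holds for $r$ at $(\xi,x)$ if for each finite $A'\subseteq A^r_\xi\cap x$ there is a condition $p'\le r$ with $A'\cup\{x\}\subseteq A^{p'}_\xi$.
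\end{enumerate}
This is because $p'[\xi,g_\xi(x)]\le r[\xi,g_\xi(x)]$.

2)--5) In each case $(*)_3$ gives (g). Clauses (a)--(e) concern one component at a time. They are preserved when the template is extended, under increasing unions, and when a pair is added on top as in (5). For (f) in (4), note that $F_{\nu'}(\xi)\subseteq Z$ if $\xi\in Z$ and $\nu'$ is a height of $q$. For (f) in (5) use \ref{hulls}(1). Clause (h) is clear.

6) There are $\lambda$ templates and $\lambda$ possible components, and $\lambda^\mu=\lambda$. This gives the first assertion. It also shows that among $\chi$ conditions there are two with the same template which have the same components on the intersection of their supports, by the $\Delta$-system lemma. Their union is a condition, by $(*)_3$.
\end{proof}

The next claim is device (A) of the introduction.

\begin{claim}\label{full}
Every $p\in\bbP_\zeta$ has a full extension in $\bbP_\zeta$ with the same template and the same functions $g_\xi$.
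\end{claim}

\begin{proof}
We treat each $\xi$ with $c=c^p_\xi\ne\emptyset$ separately, in the notation of \ref{forcing}. Let $c'=\dc(c)$. For $v\in c'\setminus c$ let $A_v=\{x\in A:g(x)<v\}$, and let $e_v$ enumerate $A_v$. Let $v^+$ be the least member of $g[A]$ above $v$ if there is one. Otherwise let $v^+$ be any member of $c$ above $v$; in this case $A_v=A$.

We look for $b_v\in\gB$ such that $\sigma'=\sigma\cup\{(v,(e_v,b_v)):v\in c'\setminus c\}$ satisfies $\sigma'^*s=t_{c'}$. This is a small set of first order demands on the $b_v$ in $\gB$. By saturation it suffices to meet the demand coming from one formula $\varphi(\bar v,\bar w)\in t_{c'}$, where $\bar v$ is from $c'\setminus c$ and $\bar w$ is from $c$. We may assume that for each $v$ in $\bar v$, the node $v^+$ occurs in $\bar w$ and $\varphi$ implies $v<v^+$.

The formula $\psi(\bar w)=(\exists\bar z)\varphi(\bar z,\bar w)$ belongs to $t_c=\sigma^*s$. So $\gB\models b_{\bar w}\in X_\psi$, and in particular $X_\psi\neq\emptyset$. Let $\bar\imath\in X_\psi$, and let $\bar x$ be the tuple from $A$ which it indexes. All the quantifiers $\exists\bar z$ are bounded and $s$ is closed. Hence we can choose witnesses $x'_v\in A$, one at a time, so that $\varphi(\bar x',\bar x)\in s$.

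We check that $x'_v\in A_v$. This is trivial if $A_v=A$. Otherwise $v^+=g(x)$ for some $x\in A$, and $x'_v<x$. So $g(x'_v)<v$ by the minimality of $v^+$.

Thus in $\cH(\mu)$, for every $\bar\imath\in X_\psi$ there is $\bar\jmath\in\prod_v\Dom(e_v)$ with $(\bar\jmath,\bar\imath)\in X_\varphi$. The same is true in $\gB$, and applying it to $b_{\bar w}$ gives the required $b_{\bar v}$.

Replacing $\sigma$ by $\sigma'$ preserves (b) and (d), since every member of $c'\setminus c$ is an ancestor of a member of $c$. It preserves (g) by $(*)_3$.
\end{proof}

\section{Amalgamating from below}

\begin{definition}\label{approx}
Let $\zeta<\chi$, let $p\in\bbP_\zeta$ be full, and let $\gamma<\lambda$. A \emph{$\gamma$-approximation} to $p$ is a condition $r\in\bbP_\zeta$ such that:
\begin{enumerate}
\item[(a)] all heights of $r$ are below $\gamma$, and $p^{<\gamma}\le r$;
\item[(b)] if $\xi\notin F_\gamma(\zeta)$, then $r$ and $p^{<\gamma}$ have the same component at $\xi$;
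\item[(c)] if $(\alpha',\nu')\in g^r_\xi\setminus g^p_\xi$, then for some even $\alpha>\alpha'$ we have $\nu'<g^p_\xi(\alpha)\le\gamma$;
\item[(d)] if $v\in c^r_\xi\setminus c^p_\xi$, then for some even $\alpha$ we have $v<g^p_\xi(\alpha)\le\gamma$.
\end{enumerate}
\end{definition}

\begin{observation}\label{run}
1) Let $r_*$ be a $\gamma_0$-approximation, and let $H\subseteq[\gamma_0,\gamma)$ be a small set containing all heights of $p$ in this interval. Let $\langle r_\delta:\delta\in H\rangle$ be increasing and above $r_*$, where $r_\delta$ is a $(\delta+1)$-approximation. Then the union of $r_*$ and the $r_\delta$ is a $\gamma$-approximation. If $\gamma$ is above all heights of $p$, it is above $p$.

2) Suppose that $\gamma$ is promised to $B\subseteq F_\gamma(\zeta)$ in $p$, and that $r$ is a $\gamma$-approximation. Let $r'\ge r$ have all heights below $\gamma$ and have the same components as $r$ outside $B$. Then $r'$ is a $\gamma$-approximation.
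\end{observation}

\begin{proof}
Part (1) holds by \ref{basic}(3). In (2), use $\alpha=\gamma$ in \ref{approx}(c),(d).
\end{proof}

\begin{definition}
Let $r$ be a $\gamma$-approximation to $p$, where $\gamma$ is a node of $p$. A \emph{position} for $\gamma$ over $r$ is a pair $(c,t)$ such that:
\begin{enumerate}
\item[(a)] $c$ is a chain of $r$, $D^p_\gamma\subseteq c\subseteq\beta^p_\gamma$, and $\ell_v\subseteq\ell^p_\gamma$ for $v\in c$;
\item[(b)] $t$ is a type on $c\cup\{\gamma\}$ which extends $t^r_c$ and $t^p_\gamma$, and says $v<\gamma$ for all $v\in c$.
\end{enumerate}
For example, $(D^p_\gamma,t^p_\gamma)$ is a position.
\end{definition}

The following three claims are proved together by induction on $\zeta<\chi$. The proof of \ref{step} for $\zeta$ uses \ref{reduce} and \ref{extend} only for ordinals below $\zeta$.

\begin{claim}\label{step}
Let $p\in\bbP_\zeta$ be full and let $r$ be a $\gamma$-approximation to $p$.

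1) There is a $(\gamma+1)$-approximation $r'\ge r$.

2) Suppose that $\gamma$ is a node of $p$, that $\gamma\notin c^p_\xi$ for all $\xi\in F_\gamma(\zeta)$, and that $(c,t)$ is a position for $\gamma$ over $r$. Then we may demand that $c\cup\{\gamma\}$ is a chain of $r'$ with type $t$.
\end{claim}

\begin{claim}\label{reduce}
Let $M$ be $\zeta$-suitable and $\nu=M\cap\lambda$. Let $p\in\bbP_\zeta$ be full, with $\nu$ promised to $F_\nu(\zeta)$ in $p$.

1) $p[\zeta,\nu]\in M$, and every $q\in\bbP_\zeta\cap M$ above $p[\zeta,\nu]$ is compatible with $p$.

2) If $A\subseteq O\cap\nu$ is small and $p$ forces that the type of $A$ in $\dot L_\zeta$ is $s$, then $p[\zeta,\nu]$ forces this too.
\end{claim}

\begin{claim}\label{extend}
If (A) then (B), where:
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] $p\in\bbP_{\zeta+1}$, and $\Dom(g^p_\zeta)$ has a largest member $\alpha$, which is even;
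\item[(b)] $A\subseteq O\cap\alpha$ is small, includes $A^p_\zeta$, and contains $\delta+1$ for every even $\delta\in\Dom(g^p_\zeta)\cap\alpha$;
\item[(c)] $p\rest\zeta$ forces that the type of $A$ in $\dot L_\zeta$ is $s$, and $s$ is closed.
\end{enumerate}
\item[(B)] There is $q\ge p$ in $\bbP_{\zeta+1}$ such that:
\begin{enumerate}
\item[(a)] $\Dom(g^q_\zeta)=A\cup\{x-1:x\in A\}\cup\{\alpha\}$;
\item[(b)] $q\rest\zeta$ is full;
\item[(c)] no new value of $g^q_\zeta$ is a height of $p$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}[Proof of \ref{step}]
\underline{Stage A}: Adding the height $\gamma$.

Suppose we have a $\gamma$-approximation $r$ and, if $\gamma$ is a node of $p$, a position $(c,t)$ over $r$. We define $r^+$ as follows. If $\gamma$ is a node of $p$, add it to $r$ by \ref{addnode}, with the bound and label that it has in $p$. Then, for every $\xi$, add the pair of $g^p_\xi$ with value $\gamma$ and the value $\sigma^p_\xi(\gamma)$, whenever these exist.

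We have $r\le r^+$ and $p^{<\gamma+1}\le r^+$. Clauses (f) and (h) of \ref{forcing} hold for $r^+$, since they hold for $r$ and for $p$. By \ref{approx}(c), each function $g^{r^+}_\xi$ is increasing.

Call $\xi$ \emph{critical} if $\xi\in F_\gamma(\zeta)$ and $\gamma\in c^p_\xi$. If $\xi$ is not critical, its component in $r^+$ satisfies the other clauses of \ref{forcing}, using $(*)_3$ for (g). Indeed, if $\xi\notin F_\gamma(\zeta)$, the component is that of $p^{<\gamma+1}$. If $\gamma\notin c^p_\xi$, it is that of $r$, with at most one pair $(\alpha,\gamma)$ added on top, and this $\alpha$ is even.

So if no $\xi$ is critical, $r^+$ is a $(\gamma+1)$-approximation. This proves part (2), and part (1) in this case.

A critical $\xi$ satisfies $\eta_\xi(\gamma)=\ell^p_\gamma(\gamma)$. By \ref{hulls}(1) there is at most one. So fix the critical $\xi$. As $p$ is full, $D^p_\gamma=c^p_\xi\cap\gamma$. It remains to choose the position, perhaps after extending $r$, so that the component of $r^+$ at $\xi$ is legal.

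\medskip\noindent
\underline{Stage B}: The case $\gamma\notin g^p_\xi[A^p_\xi]$.

Let $c=c^r_\xi$, $\sigma'=\sigma^r_\xi\cup\{(\gamma,\sigma^p_\xi(\gamma))\}$ and $t=\sigma'^*s^r_\xi$. This makes sense, because $\sigma^p_\xi(\gamma)$ is a virtual element of $\{x\in A^p_\xi:g^p_\xi(x)<\gamma\}\subseteq A^r_\xi$. By \ref{virtual}(1), and \ref{forcing}(e) for $r$ and for $p$, the type $t$ extends both $t^r_c$ and $t^p_\gamma$.

If $\alpha$ is even and $g^p_\xi(\alpha)\le\gamma$, then by $(*)_2$ and the case assumption $g^p_\xi(\alpha+1)\in D^p_\gamma$. Hence, by \ref{approx}(c),(d), every member of $c\setminus c^p_\xi$, and the value of every pair in $g^r_\xi\setminus g^p_\xi$, lies below a member of $D^p_\gamma$.

It follows that $c\subseteq\beta^p_\gamma$ and that $t$ says $v<\gamma$ for all $v\in c$. So $(c,t)$ is a position. It also follows that $\alpha+1\in A^r_\xi$ for every even $\alpha\in\Dom(g^r_\xi)$; for the new $\alpha$ we use \ref{forcing}(d) for $r$. So (d) holds for $r^+$ at $\xi$. Clause (e) holds by the choice of $t$, and (g) by $(*)_3$. The other clauses are clear.

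\medskip\noindent
\underline{Stage C}: The case $\gamma=g^p_\xi(x)$, where $x\in A^p_\xi$.

Let $\alpha=x-1$. By \ref{approx}(a),(c), $\alpha$ is the largest member of $\Dom(g^r_\xi)$. Let $r_1$ be $r\rest(\xi+1)$ with $\gamma$ promised to $F_\gamma(\xi)$. It is a condition by \ref{basic}(5), as $\gamma\in E_\xi$.

In $\mathbf V^{\bbP_\xi}$ there is a small elementary submodel of $\dot L_\xi$ which includes $A^r_\xi\cup\{x\}$ and contains $\delta+1$ for each even $\delta\in\Dom(g^r_\xi)$. By \ref{basic}(3) we can extend $r_1\rest\xi$ in $\bbP_\xi$ so as to decide its intersection $A\cup\{x\}$ with $x+1$, where $A\subseteq\alpha$, and the type $s$ of this intersection. This type is closed. Combine the extension with $r_1$ by \ref{basic}(4), and apply \ref{extend} for $\xi$. We get $r_2\ge r_1$ in $\bbP_{\xi+1}$ such that:
\begin{enumerate}
\item[$\bullet_1$] $r_2\rest\xi$ is full and forces that the type of $A\cup\{x\}$ is $s$;
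\item[$\bullet_2$] $\Dom(g^{r_2}_\xi)=A\cup\{x'-1:x'\in A\}\cup\{\alpha\}$.
\end{enumerate}
By \ref{forcing}(d) we have $c^{r_2}_\xi\subseteq g^p_\xi(\alpha)=\beta^p_\gamma$. By \ref{reduce}(2) for $\xi$:
\begin{enumerate}
\item[$\bullet_3$] $r_2[\xi,\gamma]$ forces that the type of $A\cup\{x\}$ is $s$.
\end{enumerate}

Let $Z=F_\gamma(\xi)\cup\{\xi\}$. This is a $\gamma$-set included in $F_\gamma(\zeta)$. Let
\[
r_3=r\oplus\big(r_2^{<\gamma}\rest Z\big).
\]
The component of $r_3$ at $\xi$ is that of $r_2$, and $r_3[\xi,\gamma]=r_2[\xi,\gamma]$. Moreover $r_3$ is a $\gamma$-approximation. At $\xi$, clauses (c),(d) of \ref{approx} are witnessed by $\alpha$. At $\xi'\in F_\gamma(\xi)$ they are witnessed by $\gamma$, since $\gamma$ is promised to $F_\gamma(\xi)$ in $p$.

Let $c=c^{r_3}_\xi$, $\sigma'=\sigma^{r_3}_\xi\cup\{(\gamma,\check x)\}$ and $t=\sigma'^*s$. The condition $r_2\rest\xi$ is above $p[\xi,\gamma]$. So by $\bullet_1$ and \ref{forcing}(g), the type $s$ extends both $s^{r_3}_\xi$ and the restriction of $s^p_\xi$ to $A^p_\xi\cap(x+1)$. Hence $t$ extends $t^{r_3}_c$ and $t^p_\gamma$. By \ref{virtual}(3), $t$ says $v<\gamma$ for all $v\in c$. So $(c,t)$ is a position over $r_3$.

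Let $r'=r_3^+$. Its component at $\xi$ satisfies (d) by $\bullet_2$, and (e) by the choice of $t$. It satisfies (g) at $x$ by $\bullet_3$, and at the members of $A$ by $(*)_3$. The other clauses are clear.
\end{proof}

\begin{proof}[Proof of \ref{reduce}]
1) The model $M$ is closed under small sequences. It includes $\nu$, $\cH(\mu)$, $\gB$, $F_\nu(\zeta)$ and, by \ref{hulls}(4), $K_y$ for all $y<\nu$. So the template of $p[\zeta,\nu]$ belongs to $M$, and so does the small family of exceptional components mentioned in \ref{forcing}(h). The other components are determined by the sets
\[
\{\xi\in F_\nu(\zeta):g^p_\xi(\nu')=\nu'\},
\]
where $\nu'<\nu$ is a height of $p$. These belong to $M$ by \ref{forcing}(h) and \ref{hulls}(5). Hence $p[\zeta,\nu]\in M$.

Let $q\in\bbP_\zeta\cap M$ be above $p[\zeta,\nu]$. Its heights are below $\nu$. Its support has cardinality $\le\mu$, so it is included in $M\cap\zeta=F_\nu(\zeta)$. By \ref{basic}(4) and \ref{run}(2), $p^{<\nu}\oplus q$ is a $\nu$-approximation to $p$. Go through the heights of $p$ which are $\ge\nu$ in increasing order, using \ref{step}(1) and \ref{run}(1). We end with a condition above $p$ and $q$.

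2) Both $A$ and $s$ belong to $M$. If the conclusion fails, then by elementarity some $q\in M$ above $p[\zeta,\nu]$ forces the opposite. This contradicts (1).
\end{proof}

\begin{proof}[Proof of \ref{extend}]
By \ref{full} we may assume that $p$ is full. Write $g,\sigma,c$ for $g^p_\zeta,\sigma^p_\zeta,c^p_\zeta$. Then $c\subseteq g(\alpha)$ by \ref{forcing}(d), and $s$ extends $s^p_\zeta$ by \ref{forcing}(g).

\medskip\noindent
\underline{Stage A}: The new component.

Let $a$ be the set in (B)(a). It includes $\Dom(g)$, and we call the members of $a\setminus\Dom(g)$ \emph{new}. For a new $z$, let $z^+$ be the least member of $\Dom(g)$ above $z$. It is even, by \ref{forcing}(c). Let $I_\delta$ be the set of new $z$ with $z^+=\delta$.

Recall that $g(\delta)\in E^\delta_\zeta$ has cofinality $\mu$. So we can choose ordinals $g'(z)\in E^z_\zeta\cap g(\delta)$ for $z\in I_\delta$, increasing with $z$, and above all the heights of $p$ which are less than $g(\delta)$. Together with $g$ this defines an increasing function $g'$ on $a$. Let
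\[
c'=c\cup g'[A],\qquad\sigma'=\sigma\cup\{(g'(x),\check x):x\in A\},\qquad t'=\sigma'^*s.
\]
So $t'$ extends $t^p_c$. For a new $z\in A$, give $y=g'(z)$ the bound $\beta_y=g'(z-1)$ and the label $\eta_\zeta\rest(y+1)$. We claim:
\begin{enumerate}
\item[$\boxplus$] if $v<y$ are in $c'$, then $v<\beta_y$ and $t'$ says $v<y$.
\end{enumerate}
[Why? This is clear if both are in $c$ or both are in $g'[A]$.

Suppose $v=g'(z)$ with $z$ new, and $y\in c$. Then $g(z^+)\le y$, so by $(*)_2$ the node $w=g(z^++1)$ exists and $w\le y$. Now $v<g(z^+)=\beta_w\le\beta_y$, and $t'$ says $v<w\le y$.

Suppose $v\in c$, and $y=g'(z)$ with $z$ new. Then $\sigma(v)$ is a virtual element of $A\cap z$, so $t'$ says $v<y$ by \ref{virtual}(3). If $z-1$ is new, then it belongs to the same $I_\delta$ as $z$, and $v<g'(z-1)$ by the choice of $g'$. If $z-1$ is not new, then $c\subseteq g(z-1)$ by \ref{forcing}(d), since $z\notin A^p_\zeta$.]

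\medskip\noindent
\underline{Stage B}: Adjusting the earlier components.

Let $H$ be the set of heights of $p$. We go through $H$ in increasing order and build approximations to $p\rest\zeta$ as in \ref{run}(1), starting from the empty condition. We keep the following true:
\begin{enumerate}
\item[$\odot$] after the step for $\gamma\in H$, the set $c'\cap(\gamma+1)$ is a chain whose type is the restriction of $t'$, with the bounds and labels given above; and every value $\nu'\le\gamma$ of $g'$ is promised to $F_{\nu'}(\zeta)$.
\end{enumerate}
At the step for $\gamma$ we are given a $\gamma$-approximation $r$ with all heights $\le\sup(H\cap\gamma)$. We do two things.

First, suppose $\gamma=g(\delta)$ with $I_\delta\neq\emptyset$. The ordinals $g'(z)$ for $z\in I_\delta$ lie above all heights of $r$. We go through them in increasing order, taking unions at limits. We promise $\nu'=g'(z)$ to $F_{\nu'}(\zeta)$, by \ref{basic}(5). If $z$ is odd, we then add $\nu'$ as a node above the chain $c'\cap\nu'$, with the type given by $t'$. This is possible by $\boxplus$, \ref{addnode} and \ref{basic}(2). By \ref{forcing}(f), $\gamma$ is promised to $F_\gamma(\zeta)$ in $p$. So by \ref{run}(2) we still have a $\gamma$-approximation.

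Second, we apply \ref{step}. If $\gamma\notin c$ we use part (1). If $\gamma\in c$, then $\ell^p_\gamma(\gamma)=\eta_\zeta(\gamma)$. So by \ref{hulls}(1), $\gamma\notin c^p_\xi$ for all $\xi\in F_\gamma(\zeta)$. Also $D^p_\gamma=c\cap\gamma$, as $p$ is full. By $\boxplus$ and $\odot$, the chain $c'\cap\gamma$ together with the restriction of $t'$ to $c'\cap(\gamma+1)$ is a position. We use part (2) with this position.

In both cases $\odot$ is preserved. For the values of $g$, the promises come from $p$.

\medskip\noindent
\underline{Stage C}: Conclusion.

Let $r\ge p\rest\zeta$ be the union of the approximations, made full by \ref{full}. Let $q$ be $r$ together with the component $(g',\sigma')$ at $\zeta$. Clauses (a)--(f) and (h) of \ref{forcing} hold by Stage A and $\odot$. For (d), note that $c'\subseteq g(\alpha)$, and that $\delta+1\in A$ for all even $\delta\in a\setminus\{\alpha\}$.

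For (g), let $x\in A$. Then $g'(x)=M\cap\lambda$ for some $\zeta$-suitable $M$, and $g'(x)$ is promised to $F_{g'(x)}(\zeta)$ in $r$. Also $A\cap(x+1)\subseteq g'(x)$, and $r$ forces that the type of $A$ is $s$. So (g) follows from \ref{reduce}(2).
\end{proof}

\section{Universal models}

We first fix the bookkeeping. By \ref{basic}(4),(6), each subset of $\lambda$ in $\mathbf V^{\bbP}$ has a $\bbP_\xi$-name for some $\xi<\chi$. Since $|\bbP_\xi|\le\lambda$ and $2^\lambda=\chi$, there are only $\chi$ canonical $\bbP_\xi$-names for such sets. So we can choose the names in \ref{choices}(1) in the usual way, to make sure that
\begin{enumerate}
\item[$(*)_4$] in $\mathbf V^{\bbP}$, for every infinite $\kappa<\mu$, every $\tau_\kappa$-model with universe $O$ and the natural order is the value of some $\dot L_\xi$.
\end{enumerate}

\begin{claim}\label{preserve}
$\bbP$ preserves all cofinalities.
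\end{claim}

\begin{proof}
By \ref{basic}(3),(6) we only have to show that no function from $\mu$ to $\lambda$ in the extension is unbounded. Such a function lies in some $\mathbf V^{\bbP_\zeta}$ with $\zeta<\chi$. So let $\dot f$ be a $\bbP_\zeta$-name for a function from $\mu$ to $\lambda$, and let $p\in\bbP_\zeta$. Choose a $\zeta$-suitable $M$ containing $p$ and $\dot f$, and let $\nu=M\cap\lambda$. By \ref{basic}(5) we can extend $p$ to $p^+$ by promising $\nu$ to $F_\nu(\zeta)$.

We show that $p^+$ forces $\Rang(\dot f)\subseteq\nu$. Let $i<\mu$ and let $r\ge p^+$ be full. By \ref{reduce}(1), $r[\zeta,\nu]\in M$. So some $q\in M$ above it decides $\dot f(i)$, and the value is below $\nu$. By \ref{reduce}(1) again, $q$ is compatible with $r$. Full conditions are dense, so we are done.
\end{proof}

\begin{claim}\label{total}
If $p\in\bbP$, $\xi<\chi$ and $x\in O\setminus A^p_\xi$, then there is $q\ge p$ such that $x\in A^q_\xi$ and $g^q_\xi(x)$ is not a height of $p$. Moreover, $q$ has the same components as $p$ above $\xi$.
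\end{claim}

\begin{proof}
Choose $\alpha\in E^\alpha_\xi$ above $x$ and above all heights of $p$. By \ref{basic}(5), extend $p\rest(\xi+1)$ by promising $\alpha$ to $F_\alpha(\xi)\cup\{\xi\}$. Now extend the part below $\xi$ so as to decide the intersection $A$ with $\alpha$ of a small elementary submodel of $\dot L_\xi$, and the type of $A$. We take the submodel to contain $x$ and all the ordinals required in \ref{extend}(A)(b). Apply \ref{extend}, and combine the result with $p$ by \ref{basic}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clause (a) holds by \ref{basic}(3),(6) and \ref{preserve}. Let $\mathbf G\subseteq\bbP$ be generic and let $g_\xi=\bigcup_{p\in\mathbf G}g^p_\xi$. By \ref{total}, $g_\xi$ is defined on all of $O$.

\medskip\noindent
\underline{Clause (b)}: No small sequences are added, so $\mu^{<\mu}=\mu$ still holds. Counting names gives $2^\mu\le\chi$.

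Let $\xi'<\xi$ and $p\in\bbP$. Choose an odd $x<\mu$ outside $A^p_{\xi'}\cup A^p_\xi$. Apply \ref{total} first to $(\xi',x)$ and then to $(\xi,x)$. The resulting condition forces $g_{\xi'}(x)\ne g_\xi(x)$. So the functions $g_\xi\rest(O\cap\mu)$ are pairwise distinct, and $2^\mu=\lambda^\mu\ge\chi$.

\medskip\noindent
\underline{Clause (c)}: Work in $\mathbf V[\mathbf G]$. Let $U$ be the set of nodes of members of $\mathbf G$. For $y\in U$ let $D_y$ and $t_y$ be the unions of the corresponding objects over $\mathbf G$. As $\mathbf G$ is directed, $t_y$ is a type on $D_y\cup\{y\}$. For $v\in D_y$ we have $D_v=D_y\cap v$, and $t_y$ extends $t_v$.

Let $T$ be a complete theory with $|T|<\mu$. Replacing functions by their graphs and renaming symbols, we may assume that its vocabulary $\tau$ is included in $\tau_\kappa\setminus\{<\}$ for some $\kappa<\mu$. Let $U_T$ be the set of $y\in U$ such that $t_y$ has vocabulary $\tau_\kappa$ and includes $T$. This set is closed under ancestors.

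Let $\mathfrak C$ be a $\lambda$-saturated model of $T$. By induction on $y\in U_T$ we choose $a_y\in\mathfrak C$ such that
\begin{enumerate}
\item[$(*)_5$] $\langle a_v:v\in D_y\cup\{y\}\rangle$ realizes the $\tau$-part of $t_y$.
\end{enumerate}
[Why is this possible? Every finite subset of $D_y$ is included in $D_v\cup\{v\}$ for some $v\in D_y$. So by the induction hypothesis, and the completeness of $T$, the sequence $\langle a_v:v\in D_y\rangle$ realizes the $\tau$-part of $t_y\rest D_y$. It has length $<\lambda$, so saturation gives $a_y$.]

Let $N\prec\mathfrak C$ have cardinality $\lambda$ and contain all the $a_y$. We show that $N$ is universal.

Let $L$ be a model of $T$ of cardinality $\le\lambda$. Passing to an isomorphic copy of an elementary extension, we may assume that its universe is $O$. Expand it by the natural order, and interpret the other symbols of $\tau_\kappa$ as empty. By $(*)_4$ the expansion is the value of some $\dot L_\xi$.

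Let $x_1<\dots<x_n$ be in $O$. By \ref{forcing}(b),(c),(g), the nodes $g_\xi(x_1),\dots,g_\xi(x_n)$ form a chain in $U_T$. Its type, after renaming, is the type of $(x_1,\dots,x_n)$ in the expansion. So by $(*)_5$ the map $x\mapsto a_{g_\xi(x)}$ is an elementary embedding of $L$ into $N$.
\end{proof}

\begin{conclusion}\label{classes}
In the model of \ref{main} the following hold.

1) Let $T$ be a first order theory, not necessarily complete, with $|T|<\mu$. Suppose that $T$ has infinite models and the joint embedding property. Then some model of $T$ of cardinality $\mu^+$ contains an isomorphic copy of every model of $T$ of cardinality $\le\mu^+$. In particular there is a universal group, Boolean algebra, partial order, linear order and triangle free graph in $\mu^+$.

2) Some real Banach space of density $\mu^+$ contains an isometric copy of every real Banach space of density $\le\mu^+$.
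\end{conclusion}

\begin{proof}
1) $T$ has at most $\mu$ completions. For each of them take its universal model, or its unique model if that is finite. By joint embedding, compactness and the L\"owenheim--Skolem theorem, all these embed in one model of $T$ of cardinality $\mu^+$.

2) Regard a normed space over $\mathbb Q$ as a model in the countable vocabulary of addition, rational scalars and the predicates $\|x\|\le q$ for rational $q$. The non-zero spaces have at most $2^{\aleph_0}\le\mu$ complete theories. In a universal model of such a theory, the elements satisfying some $\|x\|\le q$ form a seminormed space. Its separated completion is a real Banach space of density $\le\mu^+$. Let $Y$ be the $\ell_1$-sum of these spaces.

A Banach space of density $\le\mu^+$ has a dense $\mathbb Q$-subspace of cardinality $\le\mu^+$. An elementary embedding of this subspace into the appropriate universal model induces a linear isometry of the whole space into $Y$.
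\end{proof}

\begin{conclusion}
If ZFC is consistent, then so is ZFC together with: $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_3$, and every countable complete theory has a universal model in $\aleph_2$. Hence there is no countable complete theory for which ZFC proves that a universal model in $\aleph_2$ exists only if $2^{\aleph_1}=\aleph_2$.
\end{conclusion}

\begin{proof}
Apply \ref{main} in $\mathbf L$ with $\mu=\aleph_1$.
\end{proof}

\begin{remark}
The proof gives more than universality. One tree of types on $\mu^+$ serves all the theories, and each model is embedded along a branch, in the order of any given enumeration of type $\mu^+$.
\end{remark}

The morass limits the iteration to length $\mu^{++}$, and we have used $\mu^{<\mu}=\mu$ throughout. So two parts of the exceptional case are not covered.

\begin{question}
1) Can we have \ref{main}(c) with $2^\mu>\mu^{++}$?

2) Can every countable complete theory have a universal model in $\aleph_2$ when $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$?
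\end{question}

\end{document}
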